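\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\sR}{\mathscr R}
\newcommand{\sB}{\mathscr B}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\td}{\widetilde d}
\newcommand{\tl}{\widetilde\lambda}

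\title{The connected sum theorem for singular instanton\\ complexes via the energy filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daemi and Scaduto proved that the singular instanton $\cS$-complex of a connected sum of knots is chain homotopy equivalent to the tensor product of the complexes of the summands. We give a shorter proof, including local coefficients and naturality. For suitable perturbations, the map induced by the pair of pants is block triangular with respect to the Chern--Simons functional, and its diagonal blocks are invertible. It is therefore an isomorphism of complexes, and no homotopy inverse has to be constructed.
\end{abstract}

\tableofcontents

\section{Introduction}

Equivariant singular instanton theory, introduced by Daemi and Scaduto \cite{DS}, assigns to an oriented based knot $K$ in an integer homology sphere $Y$ a chain complex $\tC(Y,K;\Delta)$ over $\sR=\Z[U^{\pm1},T^{\pm1}]$. The complex has an operator $\chi$ which records a circle action, and the resulting structure is called an $\cS$-complex. The central theorem of \cite{DS} computes this invariant for a connected sum. The additivity of the Fr\o yshov-type invariants of that paper is a consequence, and the comparison with Kronheimer and Mrowka's knot homologies rests on variants of it. Our goal is a simpler proof of this theorem.

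\subsection*{The connected sum theorem}

\begin{theorem}[Daemi--Scaduto]\label{thm:main}
There is a chain homotopy equivalence of $\Z$-graded $\cS$-complexes over $\sR$,
\[
\tC(Y,K;\Delta)\otimes_\sR\tC(Y',K';\Delta)\simeq \tC(Y\#Y',K\#K';\Delta),
\]
which is natural up to $\cS$-chain homotopy with respect to split cobordisms.
\end{theorem}

Base change gives the $\Z/4$-graded statement over any $\sR$-algebra, and in particular over $\Z$. We also recover the refinement for enriched complexes (Corollary \ref{cor:enriched}). The equivalence is the map $\tl_W$ induced by the pair of pants cobordism $W$, and we prove something stronger about it.

\begin{theorem}\label{thm:iso}
There are arbitrarily small regular perturbations for which $\tl_W$ is an isomorphism of $\cS$-complexes.
\end{theorem}

\subsection*{Motivation}

A framed flat connection for $K\#K'$ is the same as a pair of framed flat connections for $K$ and $K'$. Each one extends uniquely over $W$, and every other instanton on $W$ lowers the Chern--Simons functional. So $\tl_W$ ought to be the identity plus terms of lower order.

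This picture survives perturbations supported in the two summands, away from the connected sum region. The difficulty is that a pair of irreducible critical points produces a circle of critical points on $Y\#Y'$. A further perturbation replaces the circle by two points, and we must show that the corresponding block of $\tl_W$ is invertible. We do this without analyzing the perturbed solutions. On the double of $W$, the relevant instantons of zero energy form a single regular circle. Stretching the neck of the double writes each of the two entries that matter as a factor of a unit.

\subsection*{Further discussion}

The proof in \cite[Section 6]{DS} adapts Donaldson's treatment \cite[Section 7.4]{Don} of Fukaya's theorem on homology spheres \cite{Fuk}. It builds a morphism in each direction, with thirteen components apiece, and chain homotopies for both composites. One composite requires Morse--Bott gluing along a circle of reducibles on $S^1\times S^2$ and an enlarged gauge group. The other requires a further neck along $S^3$. The same two-sided scheme is followed in \cite{Sca,Imo}, and recently in real monopole theory \cite{Li}. The proof below uses one morphism, whose relations are checked all at once. It glues only at non-degenerate critical points, and it needs chain homotopies only for naturality and invariance.

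Several of our ingredients are old. The pair of pants and its double appear in \cite{Don,DS}. The Morse--Bott description of the critical set of a connected sum is basic to \cite{Fuk}, and perturbations supported in the summands are used by Boden and Herald \cite{BH}. Filtering a Floer map by energy is a standard device, as in \cite{BD}, and our diagonal blocks are an instance of local Floer homology \cite{Poz}. Framed moduli spaces are used as correspondences in \cite{Fuk,AB,Mil}, and cutting them down at generic points of critical circles is close to \cite{HN}. What we contribute is the computation of the diagonal blocks by doubling and counting generators, and the short proof that results. We have not been able to compare details with Fukaya's original argument, or with the work of Daemi, Miller Eismeier and Scaduto on connected sums that is cited in \cite{DLMS}.

From \cite{DS} we take the definitions and the standard analysis on which they rest, listed in Section \ref{sec:back}. We use nothing from its treatment of connected sums. Its variants of Theorem \ref{thm:main} for admissible links and webs are not considered here.

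\medskip
{\it Organization.} Section \ref{sec:back} collects the analytic background. Section \ref{sec:maps} constructs the complexes and cobordism maps from framed moduli spaces. Theorems \ref{thm:iso} and \ref{thm:main} are proved in Section \ref{sec:sum}.

\section{Background on singular instantons}\label{sec:back}

In this section we fix notation and state the analytic results that we use. These are the results needed to define $\cS$-complexes and their cobordism maps. References are \cite[Section 3]{KM} for the singular theory, \cite[Chapters 3--5]{Don} and \cite{Fro} for reducible limits, and \cite[Section 3]{Kro} for holonomy perturbations on 4-manifolds. A summary in the present setting is \cite[Section 2]{DS}.

\subsection{Perturbations and energy}

Our connections are $SU(2)$ connections singular along a knot or an oriented surface, with meridional holonomy $\mathrm{diag}(i,-i)$. Metrics have cone angle $\pi$ along the singular locus, which we often omit from the notation. Write $\sB(Y,K)$ for the configuration space and $\theta$ for the flat reducible. Normalize $\CS:\sB(Y,K)\to\R/\Z$ by $\CS(\theta)=0$ and $d\CS_B(b)=-\frac1{2\pi^2}\int\tr(b\wedge F_B)$.

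A \emph{perturbation} $f$ belongs to the usual Banach completion of the cylinder functions, which are defined by holonomy around thickened loops. Perturbations are always small and leave $\theta$ undisturbed, with $f(\theta)=0$, so that $\theta$ is non-degenerate and is the only reducible critical point. Define a 2-form $P_f(B)$ by $df_B(b)=-\frac1{2\pi^2}\int\tr(b\wedge P_f(B))$. The critical points of $\CS+f$ solve $F_B+P_f(B)=0$. We say that $f$ is \emph{supported in} $Y_0\subset Y$ if it is a finite sum of cylinder functions whose thickened loops lie in the interior of $Y_0$. Then $P_f(B)$ is supported there and depends only on $B|_{Y_0}$.

Cobordisms are given cylindrical ends, and the compact part is called the \emph{core}. An \emph{instanton} is a solution of
\[
\cF(A)^+=\omega(A),\qquad \cF(A):=F_A+P_{f_t}(A_t).
\]
The term $P_{f_t}(A_t)$ is defined slice by slice on a region with a product structure, and $f_t$ is the chosen perturbation on each end. The term $\omega$ is a holonomy perturbation supported in the core, bounded pointwise in terms of its norm. Put $\kappa(A)=\frac1{8\pi^2}\int\tr(F_A\wedge F_A)$, and define the \emph{energy}
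\[
\cE(A):=2\kappa(A)+\sum f(\text{incoming limits})-\sum f(\text{outgoing limits}).
\]
It depends only on the limits and homotopy class of $A$. As $P_{f_t}$ has no $dt$ component, its square vanishes. In temporal gauge, the cross term in $\frac1{4\pi^2}\int\tr(\cF\wedge\cF)$ is $-\int df_t(\dot A_t)\,dt$. Hence every connection satisfies
\begin{equation}\label{eq:energy}
\cE(A)=\frac1{4\pi^2}\left(\|\cF(A)^-\|_{L^2}^2-\|\cF(A)^+\|_{L^2}^2\right)-\int(\partial_tf_t)(A_t)\,dt .
\end{equation}

\subsection{Framed moduli spaces}

A cobordism of pairs $(X,F)$ is \emph{negative definite} if $H_1(X;\Z)=0$, the class of $F$ is divisible by $4$, and $b^+=0$ for $X$ and for its double cover branched along $F$. We allow several ends. All our cobordisms are of this kind. Reducible instantons on $(X,F)$ correspond to line bundles, have $\kappa\in\Z_{\geq0}$, and have index $8\kappa-1$. Exactly one has $\kappa=0$. It is flat, and it is regular because $b_1=b^+=0$ on the branched cover. The index of the others is too large for them to appear below.

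Along the singular locus, the adjoint connection reduces to a circle connection. A \emph{framing} is a point of this circle bundle over the basepoint. The framings of a critical point $a$, modulo its stabilizer, form an $S^1$-orbit $O_a$. This is a point if $a=\theta$. Otherwise it is a free orbit, which we identify with $S^1$.

Suppose $X$ has one or two incoming ends and one outgoing end. Fix a normally framed tree in $F$ joining their basepoints. Instantons in a given homotopy class, with a framing at one point of the tree, form a \emph{framed moduli space} $\tM$. Its dimension exceeds the unframed expected dimension by one. If the limits are $a_i$ and $b$, parallel transport along the tree gives equivariant \emph{evaluation maps}
\[
s=(s_i):\tM\to\prod O_{a_i},\qquad t:\tM\to O_b .
\]
We use the same notation for non-constant trajectories modulo translation, and for instantons in a one-parameter family of metrics and perturbations. Such a family may stretch a neck to infinity at an endpoint. We assume the following facts.

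\begin{itemize}
\item[(A1)] \emph{Transversality.} Critical sets are compact, uniformly over compact sets of perturbations. Sums of cylinder functions restrict to a dense subset of $C^\infty(Z)$ on any compact submanifold $Z$ of irreducibles. If the critical points are non-degenerate, an arbitrarily small perturbation vanishing near them makes all trajectories regular. An arbitrarily small $\omega$ makes the irreducible instantons on a cobordism, or in a family, regular. (The terms $\omega$ span a dense subspace of the self-dual forms on the core, so this uses unique continuation only along the ends.)

\item[(A2)] \emph{Index.} The index is determined by the limits and $\kappa$. It is additive under gluing, with an extra $1$ for each gluing along $\theta$. A bubble lowers the index by at least $4$ and the energy by at least $1$.

\item[(A3)] \emph{Compactness and gluing.} Up to bubbling, a sequence of instantons of bounded energy has a subsequence converging to a broken instanton. Framed broken instantons are points of fiber products over the orbits $O_c$, and the evaluation maps extend continuously to them. For regular data, each trajectory that breaks off lowers the dimension by one. The boundary of $\tM$ consists of the once-broken instantons and those over the endpoints of a family, and it has a collar. For $c=\theta$ the fiber product is a product, which includes the circle of gluing parameters.

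\item[(A4)] \emph{Orientations.} Let $o_a$ be the determinant line of a path from $a$ to $\theta$, graded by the index $\mathrm{gr}(a)\in\Z/4$, and let $o_\theta$ be trivial of degree $0$. Count the flat reducible positively. If $x=\prod x_i$ is a product of oriented points and orbits to which $s$ is transverse, linear gluing gives an isomorphism
\[
\det(s^{-1}x)\otimes o_b\cong\bigotimes_i(\det x_i\otimes o_{a_i}).
\]
The parameter of a family is inserted first on the right, and the translation direction of a trajectory first on the left. These isomorphisms are associative under gluing, so the signs of boundary faces follow the Koszul rule. We trivialize each $o_a$.
\end{itemize}

Finally, we recall the local system $\Delta$. It assigns to $a$ the module $\Delta_a=U^{\CS(a)}T^{\mathrm{hol}(a)}\sR$, where $\mathrm{hol}(a)$ is the holonomy along the Seifert-framed knot. An instanton has \emph{weight} $U^{-2\kappa}T^{\nu}$, where $\nu$ is its monopole number. Weights depend only on the homotopy class and multiply under gluing. They lift the grading to $\Z$, with $\deg U=4$ and $\deg T=0$.

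\section{$\cS$-complexes and cobordism maps}\label{sec:maps}

We now describe the complex of \cite{DS} in a form that applies equally to cobordisms with two incoming ends. As a module it is
\[
\tC(Y,K;\Delta)=\bigoplus_aH_*(O_a)\otimes\Delta_a ,
\]
with $H_0(O_a)$ in degree $\mathrm{gr}(a)$, and $\chi$ is the action of the fundamental class of $S^1$. The generators are $\theta$ and, for each irreducible $\alpha$, the point class $\alpha$ and the orbit class $\chi\alpha$. On a tensor product, $\chi$ and the differential act by the graded Leibniz rule. For $\chi$ this is the diagonal circle action.

A \emph{morphism} of $\cS$-complexes is a chain map of degree zero that commutes with $\chi$ and induces the identity on $\ker\chi/\operatorname{im}\chi=\sR$. An \emph{$\cS$-chain homotopy} is a chain homotopy that anticommutes with $\chi$. The inverse of a bijective morphism is a morphism.

\subsection{Normalizing the holonomy}

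\begin{lemma}\label{lem:norm}
Parallel transport can be multiplied by factors $e^{2\pi i\phi}$, with the real functions $\phi$ additive under breaking, so that the following holds.
\begin{itemize}
\item[\rm(N)] Each irreducible instanton in a zero-dimensional unframed moduli space has a framing that evaluates to $1$ at all of its irreducible limits.
\end{itemize}
\end{lemma}

\begin{proof}
On the cylinder take $\phi(A)=\int g(A_t)\,dt$, where $g$ is a smooth function on $\sB(Y,K)$ vanishing near the critical points. This is translation invariant and additive under breaking. There are finitely many isolated trajectories between irreducibles, and they are disjoint by unique continuation. A combination of bump functions $g$ therefore gives $\phi$ any prescribed values on them.

On a cobordism, use the same integral along each end and each neck. On each leg of the tree, add a function of the restriction of $A$ to the core. The finitely many isolated instantons have distinct irreducible restrictions, so these functions can again take any prescribed values. In a family, interpolate between the choices at the endpoints, and then correct in the same way at the isolated instantons over the interior.
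\end{proof}

We assume (N) from now on. Additivity of $\phi$ means that (A3) is unaffected.

\subsection{The map defined by a framed moduli space}

Choose a generic point $z_e\in S^1$ for each end $e$, using the same triple for all cobordisms with three ends. Represent each basis element $x$ of $\bigotimes H_*(O_{a_i})$ by a product of points $z_e$ and whole orbits.

\begin{definition}
The class $\tM_*x\in H_*(O_b)$ is defined as follows. If $\dim s^{-1}x=0$, it is $\#s^{-1}x$ times the point class. If $\dim s^{-1}x=1$ and $b$ is irreducible, it is the signed count of the points of $s^{-1}x$ at which $t=z_e$, times the orbit class. Otherwise it is zero. $\diamond$
\end{definition}

Thus each entry of $\tM_*$ counts a zero-dimensional space obtained by imposing the value $z_e$ at some of the irreducible ends. We shall also use the one-dimensional spaces obtained in this way. Bubbling does not occur in either case. Indeed, if some limit is irreducible then $\dim\tM\leq4$, and what remains after bubbling would have dimension at most $0$ while carrying a free circle action. If all limits are reducible then $\dim\tM\leq1$, and the remainder would have negative dimension. By (A3) and genericity, the zero-dimensional spaces are finite, and the ends of the one-dimensional spaces are counted by imposing the same conditions on $\partial\tM$.

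\begin{lemma}\label{lem:chi}
The map $\tM_*$ commutes with $\chi$ for a single cobordism, and anticommutes with $\chi$ for trajectories and for families. If $\dim\tM\leq2$ and some limit is irreducible, its entries are intersection numbers with a closed manifold mapping to $\prod O_{a_i}\times O_b$.
\end{lemma}

\begin{proof}
If all limits are reducible, $\chi$ vanishes on the domain and the target. If $\dim\tM\geq3$, the only possible entry takes a point class $\alpha\otimes\alpha'$ to an orbit class, and both composites with $\chi$ vanish.

In the remaining cases the circle acts freely and $\dim\tM\leq2$. If the dimension is $1$, then $\tM$ is closed. If it is $2$, the boundary is a finite union of orbits with signed count zero. In such an orbit, the irreducible pieces of the broken instanton are isolated. They are joined to one another at irreducible critical points, since otherwise they could be rotated independently. By (N), each boundary orbit therefore maps onto the orbit of $(1,\dots,1)$. Glue the boundary orbits in oppositely oriented pairs. The result is a closed oriented surface with a circle action and equivariant evaluation maps. The counts are unchanged, because the $z_e$ are distinct.

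For a closed manifold, $\tM_*$ is the map on homology given by pulling back along $s$ and pushing forward along $t$. Equivariance shows that this commutes with sweeping a cycle by the circle. By (A4), the only sign comes from moving the circle past the parameter or translation direction, if there is one.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\tN$ be a framed moduli space of trajectories, or of instantons on a cobordism with two ends. The map defined by a fiber product of $\tN$ and $\tM$ over $O_c$ is the corresponding composite of $\tN_*$ and $\tM_*$.
\end{lemma}

\begin{proof}
Fix an entry, and impose its conditions at the ends that are not glued. This gives manifolds $P\subset\tN$ and $Q\subset\tM$ with $\dim P+\dim Q=\dim O_c$, and we must count $P\times_{O_c}Q$. If $O_c$ is a point, the count is $\#P\cdot\#Q$. If $O_c$ is a circle, there are two cases.

If $\dim P=1$, then $P\to O_c$ has a well-defined degree by Lemma \ref{lem:chi}, and the count is $\deg P\cdot\#Q$.

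If $\dim P=0$, then $\tN$ is a union of free orbits, cut down by the condition $z_e$ at its free end. By (N), all of $P$ maps to $z_e\in O_c$. The count is $\#P$ times the number of points of $Q$ over $z_e$.

Each answer is the required product of entries. The signs agree by the associativity in (A4).
\end{proof}

\subsection{Differentials, morphisms and homotopies}

Sum the maps $\tM_*$ over all limits and homotopy classes, with their weights. For trajectories we call the sum $\td$, and for a cobordism $X$ we call it $\tl_X$.

\begin{prop}\label{prop:maps}
The operator $\td$ makes $\tC(Y,K;\Delta)$ an $\cS$-complex. The map $\tl_X$ is a morphism from the tensor product of the incoming complexes to the outgoing complex. A family of auxiliary data gives an $\cS$-chain homotopy between the maps at its endpoints. If an endpoint splits off cobordisms with two ends, the map there is the composite of the maps of the pieces.
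\end{prop}

\begin{proof}
Count the ends of the one-dimensional cut-down spaces. By (A3), (A4) and Lemma \ref{lem:comp}, the three kinds of moduli space give
\[
\td^{\,2}=0,\qquad \td\,\tl_X=\tl_X\td,\qquad \td\,h+h\,\td=\tl_1-\tl_0 .
\]
Here $h$ is, up to a fixed sign, the sum for the family. When there are two incoming ends, the differential on the source is the tensor product differential. The last assertion is Lemma \ref{lem:comp}, applied to one piece at a time. Compatibility with $\chi$ is Lemma \ref{lem:chi}. The flat reducible has framed dimension $0$ and weight $1$, so $\tl_X$ has degree zero and induces the identity on $\ker\chi/\operatorname{im}\chi$.
\end{proof}

A cylinder with translation-invariant data induces the identity. As usual, it follows that continuation maps between different auxiliary data are $\cS$-chain homotopy equivalences.

\begin{remark}
This is the complex of \cite{DS}. Written out, the differential is
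\[
\td\alpha=d\alpha+\chi v\alpha+\delta_1(\alpha)\theta,\qquad \td\chi\alpha=-\chi d\alpha,\qquad \td\theta=\chi\delta_2(1).
\]
The maps $d,\delta_1,\delta_2$ count isolated trajectories, and $v$ is the degree of the modified holonomy $t/s$ on one-dimensional trajectory spaces. When $x$ is a point, (A4) is the orientation rule of \cite{DS}, which fixes the signs of $d$, $v$ and $\delta_1$. In both treatments the universal sign of $\delta_2$ is the one for which gluing gives $dv-vd=\delta_2\delta_1$.

The modified holonomy of \cite{DS} is homotopic to the true holonomy through maps that are multiplicative under breaking. So it too has the form in Lemma \ref{lem:norm}, and we may give our $\phi$ the same values on isolated trajectories. On a compactified one-dimensional space, the two modified holonomies then differ by the exponential of a function vanishing on the boundary, and they have the same degree. The same comparison applies to the maps of cobordisms with two ends. $\diamond$
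\end{remark}

\section{The connected sum theorem}\label{sec:sum}

In this section we choose perturbations adapted to the connected sum and find the instantons of zero energy on the double of the pair of pants. We then deduce Theorems \ref{thm:iso} and \ref{thm:main}.

\subsection{Topology of the pair of pants}

Remove small balls around the basepoints of $Y$ and $Y'$ to obtain $Y_0$ and $Y_0'$. Write
\[
Y^\#:=Y\#Y'=Y_0\cup N\cup Y_0',\qquad N=[0,1]\times S^2,
\]
with the basepoint of $K\#K'$ in $N$. The \emph{pair of pants} $W:Y\sqcup Y'\to Y^\#$ is obtained from the product by attaching a 1-handle to the two balls. It contains a surface $S$ obtained by attaching a band to the product of the knots with an interval. The Seifert framings extend over $S$, so the weights define maps $\Delta_a\otimes\Delta_{a'}\to\Delta_c$.

Let $\overline W:Y^\#\to Y\sqcup Y'$ be the mirror of $W$, and let $D=\overline W\circ W$ be the double. It is the connected sum of the cylinders on $(Y,K)$ and $(Y',K')$, and it contains $Y^\#$ as its \emph{middle slice}. All three cobordisms are negative definite. With its ends attached, each has the form
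\[
(\R\times Y_0)\cup Q\cup(\R\times Y_0').
\]
Fix metrics that are products near $\R\times Y_0$ and $\R\times Y_0'$, and place the tree of $W$ in $Q$.

Call a connected region \emph{abelian} if the fundamental group of the complement of its singular locus is generated by a meridian. The two balls, the neck $N$, the boundary spheres and their products with $\R$ are abelian. So is $Q$, by van Kampen's theorem. An abelian region has a unique flat singular connection up to gauge, with stabilizer $U(1)$. The first cohomology of this connection vanishes, because the orbifold fundamental group is finite. Its automorphisms, and its parallel adjoint sections, extend uniquely from any abelian subregion.

\subsection{Critical points on the connected sum}

Let $f$ be supported in $Y_0$. A critical point of $\CS+f$ is flat on the ball. It is therefore determined, together with its stabilizer, by its restriction to $Y_0$.

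\begin{lemma}\label{lem:choice}
There are arbitrarily small $f$ and $f'$, supported in $Y_0$ and $Y_0'$, such that $L=\CS+f$ and $L'=\CS+f'$ have non-degenerate critical points and the values $L(a)+L'(a')\in\R/\Z$ are distinct for distinct pairs of critical points.
\end{lemma}

\begin{proof}
The usual proof of generic non-degeneracy \cite[Section 5.5]{Don} uses finitely many functions of the holonomy around loops generating $\pi_1(Y\setminus K)$. These loops can be taken in $Y_0$, and similarly for $Y'$.

The finitely many critical points have distinct restrictions to $Y_0$. So there are $w$ and $w'$, supported in $Y_0$ and $Y_0'$ and vanishing near the reducibles, for which the numbers $w(a)+w'(a')$ are distinct. Adding $\epsilon w$ changes the critical value of $a$ by $\epsilon w(a)+O(\epsilon^2)$. Hence $f+\epsilon w$ and $f'+\epsilon w'$ work for small $\epsilon>0$.
\end{proof}

Fix such $f$ and $f'$. They define a functional $L^\#=\CS+f+f'$ on $Y^\#$.

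\begin{lemma}\label{lem:crit}
The critical set of $L^\#$ is the disjoint union of the manifolds
\[
Z_{aa'}=(O_a\times O_{a'})/S^1 .
\]
It is Morse--Bott non-degenerate, and $L^\#=L(a)+L'(a')$ on $Z_{aa'}$.
\end{lemma}

Thus $Z_{aa'}$ is a circle if $a$ and $a'$ are both irreducible, and a point otherwise.

\begin{proof}
A critical point $B$ is flat on $N$. Its restrictions to $Y_0$ and $Y_0'$ therefore extend uniquely over the balls to critical points $a$ and $a'$. Conversely, $a$ and $a'$ can be glued using any angle in $U(1)$, and the results are classified by this angle modulo the two stabilizers. This gives $Z_{aa'}$. To compute $\CS$, glue paths from $a$ and $a'$ to the reducibles that are constant on the balls.

Let $b$ solve the linearized equation at $B$. It is closed near $N$, hence exact there, so we may assume that it vanishes on $N$. Its two restrictions extend by zero to solutions of the linearized equations at $a$ and $a'$. By non-degeneracy these are $d_a\xi$ and $d_{a'}\xi'$, where $\xi$ and $\xi'$ are parallel on the balls. Both determine parallel sections over $N$, and $b$ is exact if these agree. Modulo exact forms, $b$ is thus a multiple of the infinitesimal change of gluing angle. That change is exact precisely when $a$ or $a'$ has a non-zero parallel section.
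\end{proof}

\subsection{Instantons of zero energy on the double}

The \emph{model equation} on $W$, $\overline W$ or $D$ has $\omega=0$ and the time-independent perturbation $f+f'$, defined on all of $\R\times Y_0$ and $\R\times Y_0'$. For an instanton on $D$ with irreducible limits, let $r\in S^1$ be the holonomy along the arc in $S$ joining the two incoming ends. Let $\bar r$ be the holonomy along the mirror arc, which joins the outgoing ends.

\begin{lemma}\label{lem:double}
Suppose $(a,a')\neq(\theta,\theta')$. The model instantons on $D$ with energy zero and limits $(a,a')$ on both sides form a regular moduli space, which is a copy of $Z_{aa'}$. If it is a circle, $r$ and $\bar r$ have degree $\pm1$ on it.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, a model instanton $A$ has energy zero exactly when $\cF(A)=0$. This says that $A$ is flat on $Q$ and that, in temporal gauge, it is constant on $\R\times Y_0$ and $\R\times Y_0'$, equal to the restrictions of $a$ and $a'$. Since $Q$ is abelian, such connections are classified by the same gluing angle as in Lemma \ref{lem:crit}. Restriction to the middle slice thus identifies them with $Z_{aa'}$. Up to a constant and inversion, $r$ and $\bar r$ both equal the angle in $(O_a\times O_{a'})/S^1$.

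Next we compute the index. The flat reducible has index $-1$. If $a$ is irreducible, attach a path from $a$ to $\theta$ at the incoming end and its reverse at the outgoing end. This preserves $\kappa=0$. By (A2) the indices of the two paths sum to $-1$, and the two gluings add $2$. Doing the same for $a'$, we find that the index of $A$ is
\[
-1+\dim O_a+\dim O_{a'}=\dim Z_{aa'}.
\]

For regularity it now suffices to show that the kernel of the linearized operator injects into $TZ_{aa'}$. Let $b$ be in the kernel, and let $\cF'(b)$ be the derivative of $\cF$ at $A$ in the direction $b$. Then $b$ decays exponentially, $d_A^*b=0$, and $\cF'(b)^+=0$. Apply \eqref{eq:energy} to $A+\epsilon b$, whose energy is zero. The coefficient of $\epsilon^2$ gives $\|\cF'(b)^-\|=\|\cF'(b)^+\|$, so $\cF'(b)=0$. In particular, the restriction of $b$ to the middle slice defines an element of $TZ_{aa'}$, by Lemma \ref{lem:crit}.

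Suppose this element is zero, so that $b=d_A\xi$ on the middle slice. Extend $\xi$ over $\R\times Y_0$ and $\R\times Y_0'$ by solving $\nabla_t\xi=b(\partial_t)$. The $dt$ component of $\cF'(b)=0$ says that $b-d_A\xi$ is constant in $t$, so it vanishes. On the abelian region $Q$, the form $b$ is closed and has a primitive agreeing with $\xi$ on $N$. Along each $\R\times S^2$ the two primitives differ by a parallel section that vanishes on the middle slice, so they agree. Hence $b=d_A\xi$ everywhere. The section $\xi$ is bounded because $b$ decays exponentially. Integration by parts gives $\|b\|^2=\langle d_A^*b,\xi\rangle=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iso}}

Let $\Lambda\subset\R$ be the preimage of the finite set of values $L(a)+L'(a')$. By Lemma \ref{lem:choice}, each element of $\Lambda$ determines a pair $(a,a')$. Choose $\delta>0$ such that distinct elements of $\Lambda$ differ by more than $3\delta$.

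We now pass to regular data, using (A1). On $Y$ and $Y'$, add small perturbations $u$ and $u'$ that vanish near the critical points and make the trajectories regular. For small $u$ and $u'$, no new critical points appear as these terms are turned on.

On $Y^\#$, first add a small multiple of a perturbation that restricts to a Morse function with two critical points on each circle $Z_{aa'}$. By Lemma \ref{lem:crit} and the implicit function theorem, the new critical points are non-degenerate. There are exactly two near each circle, one near each isolated $Z_{aa'}$, and no others. Add a further term to make the trajectories regular, and call the total addition $u^\#$. We take it so small that the critical values move by less than $\delta$.

On $W$ and $\overline W$, keep the model term $f+f'$, cut off $u$, $u'$ and $u^\#$ in collars of the core, and add small terms $\omega$ for regularity.

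On $D$, take a family parametrized by $\tau\in[0,\infty]$. It begins with the model equation, turns on the additional terms for $\tau\in[0,1]$, and then stretches the middle slice. At $\tau=\infty$ it consists of the chosen data on $W$ and $\overline W$. For the limits and energy in Lemma \ref{lem:double} it is regular at both endpoints, and we make it regular throughout by a small change of $\omega$ over the interior.

For an instanton, the negative terms in \eqref{eq:energy} come only from $\omega$ and the cut-offs, so they are bounded independently of the neck length. We may therefore take the additional terms so small that
\begin{equation}\label{eq:lower}
\cE(A)>-\delta
\end{equation}
for every instanton on $W$, on $\overline W$, and in the family on $D$.

Define the \emph{action} of a monomial $U^jT^k\in\Delta_c$ to be $j$ plus the value of the perturbation at $c$, and add actions on tensor products. An instanton lowers the action by exactly its energy. On $Y\sqcup Y'$ all actions lie in $\Lambda$, and on $Y^\#$ each is within $\delta$ of a unique element of $\Lambda$. In either case we call this element the \emph{level}. The \emph{drop} of an instanton is the amount by which it lowers the level. It is additive under breaking.

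\begin{lemma}\label{lem:drop}
Every instanton on these cobordisms, and every trajectory, has non-negative drop. A sequence with drop zero cannot bubble or break along $Y$ or $Y'$, and all the pieces of its limit have drop zero.
\end{lemma}

\begin{proof}
The drop is a difference of two elements of $\Lambda$, and it is within $2\delta$ of the energy. By \eqref{eq:lower}, or by $\cE\geq0$ for trajectories, it exceeds $-3\delta$. So it is non-negative. A bubble, or a non-constant trajectory on $Y$ or $Y'$, has positive drop. The rest follows from additivity.
\end{proof}

For $\ell\in\Lambda$, let $V_\ell$ and $V^\#_\ell$ be the $\Z[T^{\pm1}]$-spans of the generators of level $\ell$ in the domain and target of $\tl_W$. If $\ell$ determines $(a,a')$, then
\[
V_\ell\cong H_*(O_a\times O_{a'};\Z[T^{\pm1}]),\qquad V^\#_\ell\cong\bigoplus_{c\text{ near }Z_{aa'}}H_*(O_c;\Z[T^{\pm1}]).
\]
By Lemma \ref{lem:drop}, $\tl_W$ does not raise the level. Its diagonal block $\tl_\ell:V_\ell\to V^\#_\ell$ counts instantons of drop zero. It commutes with $\chi$, since $\chi$ preserves levels.

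\begin{prop}\label{prop:block}
Each block $\tl_\ell$ is an isomorphism.
\end{prop}

\begin{proof}
If $(a,a')=(\theta,\theta')$, the block is $1$. Otherwise, for each $c$ near $Z_{aa'}$, let $M(c)$ and $\overline M(c)$ be the unframed moduli spaces of drop zero on $W$ and $\overline W$ with limits $(a,a')$ and $c$. The drop determines $\kappa$, so each has a single dimension. As $c$ is irreducible, the two dimensions sum to $\dim Z_{aa'}$.

Let $\mathcal M$ be the moduli space of drop zero for the family on $D$, with limits $(a,a')$ on both sides. Over $\tau=0$ it is the regular space $Z_{aa'}$ of Lemma \ref{lem:double}. By Lemma \ref{lem:drop}, its only non-compactness is breaking at $\tau=\infty$, along the points $c$ near $Z_{aa'}$. All counts below are signed and weighted, and lie in $\Z[T^{\pm1}]$.

\emph{Suppose exactly one of $a,a'$ is irreducible.} There is a single point $c$, and $\mathcal M$ is a compact 1-manifold. Its boundary consists of the point $Z_{aa'}$ and $M(c)\times\overline M(c)$. Hence $\#M(c)\cdot\#\overline M(c)$ is a unit, and so is $\#M(c)$. The modules $V_\ell$ and $V^\#_\ell$ are free of rank one over $\Z[T^{\pm1}][\chi]/(\chi^2)$, and $\tl_\ell$ is multiplication by $\pm\#M(c)$.

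\emph{Suppose both are irreducible.} There are two points $c$, and $\dim\mathcal M=2$. Modify $r$ by the functions of Lemma \ref{lem:norm} for $W$, which depend only on the restriction to the core of $W$ and its incoming ends. This does not change its degree on $Z_{aa'}$, and on $M(c)$ it now equals $s_1/s_2$. Impose the generic condition $r=z_1/z_2$ on $\mathcal M$, where $z_1,z_2$ are the points chosen for the incoming ends of $W$.

Over $\tau=0$ the count of solutions is a unit, by Lemma \ref{lem:double}. Over $\tau=\infty$, the condition involves only the piece on $W$, and forces that piece to have index at least one. The total index is one, so the piece on $\overline W$ has index zero and there is no intermediate trajectory. Counting the boundary of the resulting 1-manifold shows that
\begin{equation}\label{eq:unit1}
\sum_{\dim M(c)=1}\pm\,\#\bigl(M(c)\cap\{r=z_1/z_2\}\bigr)\cdot\#\overline M(c)\quad\text{is a unit.}
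\end{equation}
The same argument with a generic condition $\bar r=\bar z$ shows that
\begin{equation}\label{eq:unit2}
\sum_{\dim M(c)=0}\pm\,\#M(c)\cdot\#\bigl(\overline M(c)\cap\{\bar r=\bar z\}\bigr)\quad\text{is a unit.}
\end{equation}
Neither sum can be empty, and there are only two points $c$. So each sum has exactly one term, given by points $c_1$ and $c_0$ respectively, and the factors
\[
p:=\#\bigl(M(c_1)\cap\{r=z_1/z_2\}\bigr),\qquad n:=\#M(c_0)
\]
are units.

Over $\Z[T^{\pm1}][\chi]/(\chi^2)$, the module $V_\ell$ has basis $a\otimes a'$, $\chi a\otimes a'$, and $V^\#_\ell$ has basis $c_1,c_0$. The coefficient of a point class $c$ in $\tl_\ell(a\otimes a')$ counts framed instantons with $s_1=z_1$ and $s_2=z_2$. These are the unframed instantons with $r=z_1/z_2$. For $\chi a\otimes a'$ the only condition is $s_2=z_2$, which just fixes the framing. Thus
\[
\tl_\ell(a\otimes a')\equiv\pm p\,c_1,\qquad \tl_\ell(\chi a\otimes a')\equiv\pm n\,c_0\pmod{\operatorname{im}\chi}.
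\]
So $\tl_\ell$ is invertible modulo $\chi$. Since $\chi^2=0$, it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
There are finitely many critical points and $\deg U=4$, so only finitely many levels occur in each degree. In each degree, $\tl_W$ is therefore a finite block triangular matrix. Its diagonal blocks are invertible by Proposition \ref{prop:block}. Hence $\tl_W$ is bijective, and it is a morphism by Proposition \ref{prop:maps}.
\end{proof}

\begin{remark}
The double alone shows that $\tl_\ell$ is injective. Surjectivity comes from knowing that each critical circle leaves exactly two critical points. This count replaces the analysis of the other composite $W\circ\overline W$, and with it the gluing along $S^1\times S^2$. $\diamond$
\end{remark}

\subsection{Naturality and the proof of Theorem \ref{thm:main}}

Let $X:Y_1\to Y_2$ and $X':Y_1'\to Y_2'$ be negative definite cobordisms of pairs, with arcs on their surfaces joining the basepoints. The \emph{split cobordism} $X\#X'$ is their connected sum along these arcs. Let $W_1$ and $W_2$ be the pairs of pants at the two ends. The composites
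\[
(X\#X')\circ W_1,\qquad W_2\circ(X\sqcup X')
\]
are both diffeomorphic, together with their surfaces and trees, to the boundary connected sum of $X$ and $X'$ at the outgoing basepoints. Choose a family of auxiliary data on this cobordism that stretches to one decomposition at each endpoint. Proposition \ref{prop:maps} gives an $\cS$-chain homotopy
\begin{equation}\label{eq:nat}
\tl_{X\#X'}\circ\tl_{W_1}\simeq\tl_{W_2}\circ(\tl_X\otimes\tl_{X'}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In \eqref{eq:nat}, take $X$ and $X'$ to be cylinders. Use the data of Theorem \ref{thm:iso} on $W_1$ and arbitrary regular data on $W_2$. The maps of the three cylinders are equivalences, and $\tl_{W_1}$ is an isomorphism. So $\tl_{W_2}$ is an $\cS$-chain homotopy equivalence. For general $X$ and $X'$, \eqref{eq:nat} is the naturality statement.
\end{proof}

The \emph{enriched complex} of \cite[Section 7]{DS} is the sequence of complexes for perturbations tending to zero, together with their continuation maps. Its morphisms and homotopies may raise the Chern--Simons grading only by amounts tending to zero.

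\begin{cor}\label{cor:enriched}
The equivalence of Theorem \ref{thm:main} is a chain homotopy equivalence of enriched $\cS$-complexes, natural with respect to split cobordisms.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:iso} along a sequence in which $\delta$ and all the perturbations tend to zero. By triangularity, neither $\tl_W$ nor its inverse raises the level, and the level differs from the Chern--Simons grading by an amount tending to zero. The homotopies \eqref{eq:nat} give compatibility with continuation maps and with split cobordisms. By \eqref{eq:energy}, they too raise the grading by amounts tending to zero.
\end{proof}

\begin{thebibliography}{DLMS26}

\bibitem[AB96]{AB} D. Austin and P. Braam, \emph{Equivariant Floer theory and gluing Donaldson polynomials}, Topology 35 (1996).

\bibitem[BH99]{BH} H. Boden and C. Herald, \emph{A connected sum formula for the $SU(3)$ Casson invariant}, J. Differential Geom. 53 (1999).

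\bibitem[BD95]{BD} P. Braam and S. Donaldson, \emph{Floer's work on instanton homology, knots and surgery}, The Floer memorial volume, Birkh\"auser, 1995.

\bibitem[DLMS26]{DLMS} A. Daemi, T. Lidman, M. Miller Eismeier and N. Saveliev, \emph{Mazur manifolds and instanton Floer homology}, arXiv:2611.36506.

\bibitem[DS24]{DS} A. Daemi and C. Scaduto, \emph{Equivariant aspects of singular instanton Floer homology}, Geom. Topol. 28 (2024); arXiv:1912.08982.

\bibitem[Don02]{Don} S. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge Tracts in Mathematics 147, 2002.

\bibitem[Fr\o02]{Fro} K. Fr\o yshov, \emph{Equivariant aspects of Yang--Mills Floer theory}, Topology 41 (2002).

\bibitem[Fuk96]{Fuk} K. Fukaya, \emph{Floer homology of connected sum of homology 3-spheres}, Topology 35 (1996).

\bibitem[HN17]{HN} M. Hutchings and J. Nelson, \emph{Axiomatic $S^1$ Morse--Bott theory}, arXiv:1711.09996.

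\bibitem[Imo21]{Imo} H. Imori, \emph{Instanton knot invariants with rational holonomy parameters and an application for torus knot groups}, arXiv:2108.13998.

\bibitem[Kro05]{Kro} P. Kronheimer, \emph{Four-manifold invariants from higher-rank bundles}, J. Differential Geom. 70 (2005).

\bibitem[KM11]{KM} P. Kronheimer and T. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. 4 (2011).

\bibitem[Li26]{Li} J. Li, \emph{Real monopole Floer homology and the Alexander polynomial}, arXiv:2611.14806.

\bibitem[Mil19]{Mil} M. Miller Eismeier, \emph{Equivariant instanton homology}, Ph.D. thesis, UCLA, 2019.

\bibitem[Po\'z99]{Poz} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999.

\bibitem[Sca15]{Sca} C. Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. 8 (2015); arXiv:1401.2093.

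\end{thebibliography}

\end{document}
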